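\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{corollary}[theorem]{\rm\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\rm\bf Example}

\newcommand{\UMF}{\mathcal{UMF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}

\title[Continuous maps of the space of unmeasured foliations]{Rigidity theorems for continuous maps and local homeomorphisms of the space of unmeasured foliations on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an oriented surface of finite type and of complexity at least two, and let $\UMF(S)$ be its space of unmeasured foliations. It is known that the homeomorphisms of $\UMF(S)$ come from surface homeomorphisms, up to the usual hyperelliptic identifications. Let $S'$ be a surface whose complexity is at most that of $S$. We show that the same conclusion holds for any continuous map $\UMF(S)\to\UMF(S')$ which is injective, or merely nonconstant on every arc, in a single nonempty open set. We also determine the local form of all the homeomorphisms between open subsets of these spaces. Near a foliation with $k$ annular components, such a map is described by a surface homeomorphism and by $k$ arbitrary integers, each of which prescribes a twist on one side of a hypersurface. Thus, local rigidity holds exactly at the foliations with no annular component.
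\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_{g,p}$ is a connected oriented surface of genus $g$ with $p$ punctures whose \emph{complexity} $\xi=\xi(S)=3g-3+p$ is at least $2$, and $S'$ is a second connected oriented surface of finite type, of negative Euler characteristic. We write $\Gamma^*(S)$ for the extended mapping class group, $C(S)$ for the curve complex and $\MF(S)$ for Thurston's space of compactly supported measured foliations, zero included. Forgetting the transverse measures of the nonzero elements gives the space $\UMF(S)$ of \emph{unmeasured foliations}, which carries the quotient topology. We fix a complete hyperbolic metric of finite area and we represent a point of $\UMF(S)$ by the support of the corresponding measured geodesic lamination. Annular components then become closed leaves.

The quotient by the hyperelliptic involution identifies $\UMF(S_{1,2})$ with $\UMF(S_{0,5})$ and $\UMF(S_{2,0})$ with $\UMF(S_{0,6})$, simple closed curves corresponding to simple closed curves. We call a map $\UMF(S)\to\UMF(S')$ \emph{geometric} if, up to these two identifications, it is induced by a homeomorphism between the surfaces.

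Papadopoulos \cite{Pap} showed, for $S\neq S_{1,2}$, that any homeomorphism of $\UMF(S)$ agrees with an extended mapping class on the dense set of multicurves, and Ohshika \cite{Ohs} proved that the two maps agree everywhere. Alberge \cite{Alb} found and filled a gap in the proof that curves are sent to curves. There is an analogous result for the space of all geodesic laminations \cite{CPP}. These theorems concern bijections of the whole space, and they are proved by recognizing curves through invariants of homeomorphisms. Here we consider maps which need not be injective, surjective or everywhere defined.

An \emph{arc} is a subspace homeomorphic to $[0,1]$, and a map \emph{collapses} an arc if it is constant on it.

\begin{theorem}\label{th:global}
Suppose that $\xi(S')\leq \xi(S)$ and let $f:\UMF(S)\to\UMF(S')$ be continuous. Then either $f$ is geometric, or every nonempty open subset of $\UMF(S)$ contains an arc which is collapsed by $f$.

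In particular, if $f$ is injective, or countable-to-one, on some nonempty open set, then $f$ is geometric on all of $\UMF(S)$.
\end{theorem}

One might expect, by analogy with Liouville's theorem on conformal maps, that homeomorphisms between open subsets are locally geometric. This is false, and we can say exactly how it fails. For a curve $\alpha$, the laminations containing $\alpha$ form the \emph{wall} $W_\alpha$. It has an open neighborhood $N_\alpha=N_\alpha^-\sqcup W_\alpha\sqcup N_\alpha^+$, where $N_\alpha^+$ and $N_\alpha^-$ consist of the laminations that twist enough around $\alpha$ in one direction or the other. The geometric maps fixing $W_\alpha$ pointwise form an infinite cyclic group, generated by a Dehn twist or a half twist $\rho_\alpha$. The precise definitions are in Section \ref{s:top}.

Let $\alpha_1,\dots,\alpha_k$ ($k\geq0$) be the closed leaves of $\lambda\in\UMF(S)$. A \emph{model map at $\lambda$} is a map of the form
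\begin{equation}\label{eq:model}
M(\nu)=h\circ\Big(\prod_{i\,:\,\nu\in N^+_{\alpha_i}}\rho_{\alpha_i}^{\,n_i}\Big)(\nu),\qquad \nu\in N_{\alpha_1}\cap\dots\cap N_{\alpha_k},
\end{equation}
where $h$ is geometric and $n_1,\dots,n_k\in\mathbb{Z}$. For $k=0$, this is just a geometric map.

\begin{theorem}\label{th:local}
Suppose that $\xi(S')\leq\xi(S)$, let $U\subset \UMF(S)$ be open and let $\lambda\in U$.
\begin{enumerate}
\item If $f:U\to\UMF(S')$ is continuous and collapses no arc, then there is a model map $M$ at $\lambda$ such that $f(\nu)$ is a sublamination of $M(\nu)$ for all $\nu$ in a neighborhood of $\lambda$.
\item If $f$ is a homeomorphism from $U$ onto an open subset of $\UMF(S')$, then $f$ is equal to a model map at $\lambda$ in a neighborhood of $\lambda$.
\item Conversely, every model map at $\lambda$ restricts to a homeomorphism from an open neighborhood of $\lambda$ onto an open set, and its germ at $\lambda$ determines $h,n_1,\dots,n_k$.
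\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $S$ and $S'$ have complexity at least two. If $\UMF(S)$ and $\UMF(S')$ have homeomorphic nonempty open subsets, then $S$ and $S'$ are homeomorphic, or they form one of the pairs $\{S_{1,2},S_{0,5}\}$, $\{S_{2,0},S_{0,6}\}$. The germs at $\lambda$ of local homeomorphisms of $\UMF(S)$ are all geometric if and only if $\lambda$ has no closed leaf.
\end{corollary}

Example \ref{ex} shows that the bounds on the complexities cannot be relaxed, that the hypothesis of Theorem \ref{th:local}(1) cannot be confined to a part of $U$, and that the inclusion in its conclusion can be strict even when $f$ is injective.

The proofs are completed in the last section. The main step is a study of arbitrary continuous maps in complexity two. We show that a map which is nonconstant on a small piece of the circle of laminations disjoint from a curve must respect the Farey tessellation there, and that it is then nonconstant on the neighboring circles. This lets a nondegeneracy condition spread from one pants decomposition to all the others. We obtain an isomorphism of curve complexes, to which the theorem of Ivanov, Korkmaz and Luo \cite{Iva,Kor,Luo} applies. For Theorem \ref{th:local}, the same method and Klarreich's description \cite{Kla} of the boundary of $C(S)$ give rigidity near filling laminations. We then show that the geometric map so obtained can only change across walls, and that the walls across which it changes form a locally finite family.

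The use of pentagons and the reduction to complexity two go back to Luo \cite{Luo}. For simplicial maps of curve complexes, rigidity without bijectivity is due to Shackleton \cite{Sha}, Aramayona and Leininger \cite{AL} and Hern\'andez Hern\'andez \cite{Her}, among others, and Lemma \ref{l:unique} below is in the spirit of their arguments. These results do not apply directly, since a continuous map need not send curves to curves, nor disjoint curves to distinct points.

\section{The topology of $\UMF$}\label{s:top}

Replacing $S_{1,2}$ by $S_{0,5}$ and $S_{2,0}$ by $S_{0,6}$, we assume from now on that neither $S$ nor $S'$ is $S_{1,2}$ or $S_{2,0}$. The geometric self-maps of $\UMF(S)$ then form a copy of $\Gamma^*(S)$. We refer to \cite{FLP,PH,FM} for the standard facts on laminations and mapping classes.

A \emph{lamination} means the support of an element of $\MF(S)$, unless we call it a geodesic lamination. It has at most $\xi$ components, each of which is minimal. A \emph{curve} is a simple closed geodesic. Two geodesic laminations \emph{cross} if they have a transverse intersection. A lamination is \emph{filling} if it crosses every curve; it is then minimal and it crosses every other nonempty lamination. Weighted curves are dense in $\MF(S)$, and so are uniquely ergodic filling laminations.

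We write $X(S)=\UMF(S)$, and we let $\pi:\MF(S)\to X^+(S)=X(S)\cup\{\emptyset\}$ be the quotient map. The subspace $X(S)$ is open, and the only neighborhood of $\emptyset$ is $X^+(S)$. Hence \emph{a continuous map from an open set $U\subset X(S)$ to $X(S')$, extended by $\emptyset$ outside $U$, is a continuous map $X^+(S)\to X^+(S')$}. We always make this extension.

The same notation is used for the complement $S\setminus Q$ of a multicurve, regarded as a punctured surface from which the thrice-punctured spheres are discarded. For disconnected surfaces, $\MF$ is a product and the complexity is additive. If $R$ consists of $\xi-1$ curves, then $S\setminus R$ has complexity one, and
\[L(R)=X(S\setminus R)\]
is a circle, any two distinct points of which cross.

For a curve $\alpha$, let $Z_\alpha$ be the set of laminations that do not cross $\alpha$. It is the disjoint union of the wall $W_\alpha$ and of $\partial Z_\alpha=X^+(S\setminus\alpha)$. We use the same letters for the preimages of these sets in $\MF(S)$. The Dehn--Thurston coordinates of a pants decomposition $P$ identify $\MF(S)$ with a product of planes indexed by $P$. For $\alpha\in P$, the set $Z_\alpha$ is defined by the condition that the coordinate of index $\alpha$ lies on a certain closed half-line, and $\partial Z_\alpha$ corresponds to the endpoint of that half-line.

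The first statement of the next lemma is contained in \cite{Pap,Ohs}.

\begin{lemma}\label{l:top}
\begin{enumerate}
\item The closure of a point $\lambda\in X^+(S)$ is the set of its sublaminations. Thus, an open set containing $\lambda$ contains all larger laminations, continuous maps preserve inclusions, and a continuous map from an arc to $X^+(S)$ with finite image collapses a subarc.
\item The set of crossing pairs is open in $X^+(S)\times X^+(S)$.
\item For a multicurve $Q$, the space $X^+(S\setminus Q)$ is a closed subspace of $X^+(S)$, and $\mu\mapsto Q\cup\mu$ is a homeomorphism from it onto the set of laminations containing $Q$.
\item Let $Y$ be connected, with $\xi(Y)\geq1$. An element of $\Gamma^*(Y)$ that fixes all the filling laminations represented in a nonempty open subset of $\MF(Y)$ acts trivially on $\MF(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The measures with support contained in $\lambda$ form a closed saturated set, in which those with support $\lambda$ are dense. For the last assertion, the preimage of a maximal value is open.

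(2) If $w_n\to w$ in $\MF(S)$, every leaf segment of $w$ is a limit of leaf segments of $w_n$. Having a leaf tangent to a line in a given open subset of the projective tangent bundle is therefore an open condition in $X^+(S)$. Apply this to the two directions at a crossing point.

(3) The measured laminations not crossing $Q$ form a closed saturated set $[0,\infty)^Q\times\MF(S\setminus Q)$, in which $\{0\}\times\MF(S\setminus Q)$ is closed and saturated. The restriction of $\pi$ to a closed saturated set is a quotient map, and the assertions follow.

(4) By the density of uniquely ergodic laminations, the element fixes pointwise an open set of projective classes. A power of a suitable pseudo-Anosov map sends into that open set a finite family of curves whose intersection numbers separate the points of $\MF(Y)$.
\end{proof}

The following variant of the approximation argument of \cite{Ohs} allows us to pass from a dense set to all laminations.

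\begin{lemma}\label{l:incl}
Let $O\subset X(S)$ be open, and let $f,M:O\to X(S')$ be continuous maps which agree on a dense subset. Let $\lambda\in O$ and let $Q$ be the union of its closed leaves. Suppose that $M$ agrees with a geometric map $h$ on the elements of $O$ that contain $Q$. Then $f(\lambda)\subset M(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $h$ is the identity. By Lemma \ref{l:top}(2), $f(\nu)$ never crosses $M(\nu)$. Let $Q_1\in O$ be a multicurve containing $Q$. Any pants decomposition $P\supset Q_1$ is in $O$, and $f(P)$ does not cross $P$, so that $f(Q_1)\subset f(P)\subset P$. Intersecting over all such $P$ gives $f(Q_1)\subset Q_1$.

Let $Y_j$ be the subsurfaces filled by the components of $\lambda$ that are not curves. The laminations each of whose components is in $Q$ or in some $X(Y_j)$ form a closed set $A$, and $\lambda$ is a limit of multicurves in $A$ containing $Q$. Hence $f(\lambda)\in A$. As $f(\lambda)$ does not cross $\lambda$, it is contained in $\lambda$.
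\end{proof}

We now define the two sides of a wall, using twisting numbers (cf.\ \cite[\S3]{Min}). Lift a curve $\alpha$ of length $\ell$ to the axis $(0,\infty)$ of the upper half-plane. The \emph{twist} of a geodesic with endpoints $x<0<y$ is $\log|y/x|$. A bound on its absolute value is the same as a positive lower bound on the angle with the axis. Using the deck transformation $z\mapsto e^\ell z$, one sees that the twists of two lifted leaves of one lamination differ by at most $\ell$. An orientation-preserving mapping class fixing $\alpha$ changes all twists by a bounded amount, since its action on the circle at infinity normalizes the group generated by this transformation. If $\gamma$ crosses $\alpha$ and $T_\alpha$ is the Dehn twist, the twists of $T_\alpha^n\gamma$ tend to infinity, with opposite signs as $n\to+\infty$ and as $n\to-\infty$. Consequently, for some $n$ they are bounded by a constant independent of $\gamma$.

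For $t\geq\ell$, let $N_\alpha^+(t)$ be the set of laminations having a lifted leaf with twist $>t$, and $N_\alpha^-(t)$ the set of those having one with twist $<-t$. These are disjoint open sets. The union $N_\alpha(t)=N_\alpha^-(t)\cup W_\alpha\cup N_\alpha^+(t)$ is also open, because a lamination entering the standard collar of $\alpha$ either contains or crosses $\alpha$. We omit $t$ when $t=\ell$. In $\MF(S)$, the wall $W_\alpha$ is a connected two-sided hypersurface, with $N^+_\alpha$ on one side and $N^-_\alpha$ on the other. Indeed, by connectedness it suffices to check this at the point $\alpha$, which is the projective limit of $T_\alpha^n\gamma$ as $n\to\pm\infty$.

Let $G_\alpha\subset\Gamma^*(S)$ be the group of elements fixing every curve of $S\setminus\alpha$. Such an element preserves the orientation, fixes $\alpha$ and fixes $Z_\alpha$ pointwise. The mapping classes acting trivially on the curves of a surface are listed in \cite[\S1]{Luo}. Applying this list to $S\setminus\alpha$, we see that $G_\alpha$ is infinite cyclic. Its generator $\rho_\alpha$ is the half twist, with $\rho_\alpha^2=T_\alpha$, if $\alpha$ bounds a twice-punctured disc or a one-holed torus, and it is $T_\alpha$ otherwise. For disjoint curves $\alpha_1,\dots,\alpha_k$, the $\rho_{\alpha_i}$ are a basis of a free abelian group. Formula \eqref{eq:model} is now fully defined.

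\begin{lemma}\label{l:model}
A model map $M$ at $\lambda$ is continuous and restricts to a homeomorphism from an open neighborhood of $\lambda$ onto an open set. Its germ at $\lambda$ determines $h,n_1,\dots,n_k$.
\end{lemma}

\begin{proof}
The domain $N$ of $M$ is covered by the $2^k$ relatively closed sets $\bigcap_i(W_{\alpha_i}\cup N^{\varepsilon_i}_{\alpha_i})$, $\varepsilon_i=\pm$. On each of them $M$ is the restriction of a geometric map, since $\rho_{\alpha_i}$ fixes $W_{\alpha_i}$ pointwise. So $M$ is continuous. Each of these sets meets every neighborhood of $\lambda$ in a set with nonempty interior, and the last assertion follows from Lemma \ref{l:top}(4).

We may assume that $h$ is the identity. Let $M'$ be the model map with exponents $-n_i$, and let $N(t)=\bigcap_i N_{\alpha_i}(t)$. For large $t$, the maps $M$ and $M'$ send $N(t)$ into $N$ without changing the position of a point with respect to any of the $k$ walls. Thus $M'M$ and $MM'$ are the identity on $N(t)$, and $M$ is a homeomorphism from $N(t)\cap M^{-1}(N(t))$ onto $N(t)\cap M'^{-1}(N(t))$.
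\end{proof}

\begin{example}\label{ex}
(a) In complexity one, $\UMF$ is a circle and there is no rigidity. For $p\geq1$, Lemma \ref{l:top}(3) embeds $\UMF(S_{g,p})$ in $\UMF(S_{g,p+1})$. So we cannot allow $\xi(S')=\xi(S)+1$.

(b) Let $f$ be the identity on $N_\alpha^+$ and let it be constant, equal to $\alpha$, on $W_\alpha\cup N_\alpha^-$. The preimage of an open set $O$ is $O\cap N_\alpha^+$ if $\alpha\notin O$, and $(O\cap N_\alpha)\cup N_\alpha^-$ otherwise. So $f$ is continuous on $N_\alpha$. Thus, the dichotomy of Theorem \ref{th:global} fails for maps defined only on a neighborhood of $\alpha$.

(c) Let $P$ be a pants decomposition and let $U=\bigcap_{\alpha\in P}N_\alpha$. This set contains no proper sublamination of $P$, so $P$ is a closed point of $U$. The map which sends $P$ to one of its curves and fixes all the other points of $U$ is continuous and injective. It is not equal to a model map near $P$.
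\end{example}

\section{Continuous maps in complexity two}\label{s:two}

In this section $Y=S_{0,5}$, and $Y'$ is a surface of complexity two. Either $Y'$ has two components of complexity one, or it is connected, in which case we identify $X^+(Y')$ with $X^+(S_{0,5})$.

The graph $C(Y)$ has no cycle of length $3$ or $4$. We call a cycle of length $5$ a \emph{pentagon}. Two crossing curves lie on a pentagon if and only if they intersect exactly twice \cite[\S4, Lemmas 4.2 and 4.3]{Luo}. A minimal lamination which is not a curve is disjoint from at most one other minimal lamination. Hence any cycle of distinct, consecutively disjoint minimal laminations consists of curves.

Fix a curve $\alpha$. The curves of the circle $L(\alpha)$ are the vertices of a Farey tessellation, in which two curves are neighbors if they intersect twice. A \emph{Farey isomorphism} is a homeomorphism between two such circles which respects the tessellations. A \emph{Farey interval} is a closed interval whose endpoints are neighbors.

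For a curve $\beta\in L(\alpha)$, let $D_\beta$ be the set of Farey neighbors of $\alpha$ in $L(\beta)$. The group generated by $\rho_\alpha$ acts simply transitively on $D_\beta$, and $D_\beta$ accumulates only at $\alpha$, from both sides. If $\beta,\beta'$ are neighbors in $L(\alpha)$, each $\gamma\in D_\beta$ is disjoint from exactly one $\gamma'\in D_{\beta'}$, which completes the pentagon $\beta',\alpha,\beta,\gamma,\gamma'$. We call $\gamma'$ the \emph{transport} of $\gamma$ along the edge $\beta\beta'$. Transport commutes with $\rho_\alpha$.

\begin{lemma}\label{l:hol}
There is a nontrivial power $K$ of $\rho_\alpha$ such that the transport once around any positively oriented Farey triangle of $L(\alpha)$ is given by $K$.
\end{lemma}

\begin{proof}
This transport commutes with $\rho_\alpha$, so it is a power of $\rho_\alpha$. The exponent is always the same, because the orientation-preserving stabilizer of $\alpha$ centralizes $\rho_\alpha$ and is transitive on positively ordered triangles. The twice-punctured disc bounded by $\gamma\in D_\beta$ contains exactly one of the two punctures enclosed by $\alpha$. Both $\rho_\alpha$ and the transport along an edge replace this puncture by the other one. As a triangle has three edges, the exponent is odd.
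\end{proof}

A \emph{lift} of a positively ordered triangle $(\beta_1,\beta_2,\beta_3)$ is a sequence $\gamma_1,\gamma_2,\gamma_3,\gamma_4=K\gamma_1$ of successive transports of a curve $\gamma_1\in D_{\beta_1}$. A \emph{quadrilateral} is a pair of triangles with a common edge. A \emph{lift} of a quadrilateral is a pair of lifts of its two triangles which start with the same curve $\gamma_1\in D_{\beta_1}$, where $\beta_1$ is an endpoint of the common edge.

\begin{lemma}\label{l:lift}
Let $O\subset X(Y)$ be open and let $\mu\in L(\alpha)\cap O$. Then $\mu$ has a neighborhood $I$ in $L(\alpha)\cap O$ such that every quadrilateral with vertices in $I\setminus\{\mu\}$ has a lift in $O$. If $\mu$ is a curve and $D_\mu\setminus O$ is finite, we can choose $I$ so that every quadrilateral with vertices in $I$ has a lift in $O$.
\end{lemma}

\begin{proof}
Consider a sequence of quadrilaterals whose vertices tend to $\mu$ and differ from $\mu$. Applying powers of $T_\alpha$, choose lifts whose initial curves have bounded twist about $\alpha$. Consecutive curves of a lift are disjoint, so all the curves of these lifts have bounded twist. Let $\gamma_n\in D_{\beta_n}$ be any curve of the $n$-th lift. It suffices to show that $\gamma_n\to\mu$.

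Since $\gamma_n$ determines $\beta_n$, the length of $\gamma_n$ tends to infinity. We have $i(\gamma_n,\alpha)=2$ and $i(\gamma_n,\beta_n)=0$, so a projective accumulation point of $(\gamma_n)$ crosses neither $\alpha$ nor $\mu$. Its support is therefore contained in $\alpha\cup\mu$. It is also contained in a Hausdorff limit of a subsequence of $(\gamma_n)$, and this limit crosses $\alpha$ because the twists are bounded. So the support is $\mu$, as required.

Now let $\mu$ be a curve with $D_\mu\setminus O$ finite. The quadrilaterals having $\mu$ as a vertex form finitely many orbits under $\rho_\mu$. Using a power of $\rho_\alpha$, choose for a representative of each orbit a lift whose curves in $D_\mu$ belong to $O$. These curves are fixed by $\rho_\mu$. The other curves of the lift cross $\mu$, and their images by $\rho_\mu^n$ tend to $\mu$ as $|n|\to\infty$. Thus all but finitely many of these quadrilaterals have a lift in $O$, and we shrink $I$ to exclude the others.
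\end{proof}

Let $g:X^+(Y)\to X^+(Y')$ be continuous. For any curve $\alpha$ such that $g(\alpha)$ is a curve, we define a continuous map
\[\varphi_\alpha:L(\alpha)\to L(g(\alpha))\cup\{\emptyset\},\qquad \varphi_\alpha(\mu)=g(\alpha\cup\mu)\setminus g(\alpha).\]

\begin{definition}[Active point]
A point $\mu\in L(\alpha)$ is \emph{active for $\alpha$} if $g(\mu)\not\subset g(\alpha)$ and if $\varphi_\alpha$ is constant on no neighborhood of $\mu$.
\end{definition}

\begin{proposition}\label{p:two}
Suppose that $g(\alpha)$ is a curve and that $\mu$ is active for $\alpha$. Then $Y'$ is connected, and the following hold.
\begin{enumerate}
\item All the points of $L(\alpha)$ close to $\mu$ are active for $\alpha$.
\item If $\mu$ is a curve, then $g(\mu)=\varphi_\alpha(\mu)$ is a curve, and $\alpha$ is active for $\mu$.
\item If all the points of $L(\alpha)$ are active, and if $g(\gamma)\neq\emptyset$ for every $\gamma\in\bigcup_\beta D_\beta$, then $\varphi_\alpha$ is a Farey isomorphism.
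\end{enumerate}
\end{proposition}

\begin{proof}
Write $\alpha'=g(\alpha)$ and $\varphi=\varphi_\alpha$. The set $O=\{\lambda: g(\lambda)\not\subset\alpha'\}$ is open. For $\nu\in L(\alpha)\cap O$, the lamination $\varphi(\nu)$ is the unique component of $g(\nu)$ other than $\alpha'$.

\smallskip
\emph{Step 1: $Y'$ is connected.} Suppose not. Then the set $O_1$ of those $\lambda$ for which $g(\lambda)$ has a component in $L(\alpha')$ is open, and it contains $L(\alpha)\cap O$. For two disjoint curves in $O_1$, these components do not cross, so they are equal. Hence $\varphi$ is constant on the vertices of any quadrilateral in $L(\alpha)\cap O$ that has a lift in $O_1$. A point which is not a curve has arbitrarily small neighborhoods which are Farey intervals. By Lemma \ref{l:lift}, $\varphi$ is thus locally constant at every such point of $L(\alpha)\cap O$. So $\varphi$ takes countably many values on $L(\alpha)\cap O$, and it is locally constant there. This contradicts the hypothesis on $\mu$.

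We can now use $D'$ and $K'$ for the objects attached to $\alpha'$ in $Y'$. For each curve $c\in O$, we choose a component $\hat c\neq\alpha'$ of $g(c)$. If $c_1$ and $c_2$ are disjoint, then $\hat c_1$ and $\hat c_2$ are equal or disjoint, since both are components of $g(c_1\cup c_2)$.

\smallskip
\emph{Step 2: edges.} Let $\beta,\beta'\in L(\alpha)\cap O$ be neighbors with $\varphi(\beta)\neq\varphi(\beta')$. Suppose that $\gamma\in D_\beta$ and its transport $\gamma'\in D_{\beta'}$ are in $O$. Then $\hat\beta,\hat\gamma,\hat\gamma',\hat\beta'$ is a walk of length at most three which avoids $\alpha'$ and joins two distinct laminations disjoint from $\alpha'$. As there is no cycle of length less than five, $\alpha',\hat\beta,\hat\gamma,\hat\gamma',\hat\beta'$ is a pentagon of curves. Thus $\varphi(\beta)$ and $\varphi(\beta')$ are Farey neighbors, $\hat\gamma\in D'_{\varphi(\beta)}$, and $\hat\gamma'$ is the transport of $\hat\gamma$. Since $\hat\gamma$ crosses $\alpha'$, we have $\alpha'\not\subset g(c)$ for every curve $c$ disjoint from $\gamma$. In particular, $g(\beta)=\varphi(\beta)$.

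\smallskip
\emph{Step 3: triangles.} Consider a triangle with vertices in $O$ and with a lift $\gamma_1,\dots,\gamma_4$ in $O$. If $\varphi$ is injective on the vertices, Step 2 shows that their images span a Farey triangle and that
\begin{equation}\label{eq:hol}
\hat\gamma_4=K'^{\,\varepsilon}\hat\gamma_1,
\end{equation}
where $\varepsilon=\pm1$ is the orientation of the image triangle. In that case $\hat\gamma_1$ and $\hat\gamma_4$ cross.

If $\varphi$ takes exactly two values on the vertices, then $\hat\gamma_1$ and $\hat\gamma_4$ do not cross. To see this, apply Step 2 to the two edges that are not collapsed. If the collapsed edge is the first one, we get $\hat\gamma_4=\hat\gamma_2$. If it is the last one, we get $\hat\gamma_1=\hat\gamma_3$. If it is the middle one, $\hat\gamma_2$ and $\hat\gamma_3$ lie in the same set $D'$ and do not cross; so they are equal, and $\hat\gamma_1=\hat\gamma_4$.

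It follows that if a quadrilateral has its vertices and a lift in $O$, and if $\varphi$ is injective on one of its triangles, then $\varphi$ is injective on the other one, with the same sign $\varepsilon$.

\smallskip
\emph{Step 4: intervals.} Let $J\subset L(\alpha)\cap O$ be a Farey interval or the whole circle, and suppose that every quadrilateral in $J$ has a lift in $O$. We claim that $\varphi|_J$ is constant or is the restriction of a Farey isomorphism.

If it is not constant, some edge in $J$ has endpoints with distinct values $a,b$. If $\varphi$ were injective on no triangle in $J$, the triangle under this edge would have a second edge with values $a,b$, and so on. The corresponding nested Farey intervals would shrink to a point, contradicting continuity. So $\varphi$ is injective on some triangle in $J$. By Step 3 it is injective on all of them, with the same sign. Hence it agrees with a Farey isomorphism on the vertices in $J$, and by continuity on $J$. In that case, Step 2 also gives $g(\beta)=\varphi(\beta)$ for every curve $\beta\in J$.

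Together with Lemma \ref{l:lift}, this proves (1) when $\mu$ is not a curve.

\smallskip
\emph{Step 5: the case where $\mu$ is a curve.} Let $b_n=\rho_\mu^n b_0$, $n\in\mathbb{Z}$, be the neighbors of $\mu$ in $L(\alpha)$. For large $|n|$, Step 4 applies to the interval $[b_n,b_{n+1}]$. Since $\mu$ is active, $\varphi(b_n)\neq\varphi(b_{n+1})$ for infinitely many $n$.

Given $\gamma\in D_\mu$, let $c_n\in D_{b_n}$ be its transport, and let $c_n'\in D_{b_{n+1}}$ be the transport of $c_n$. Then $c_n=\rho_\mu^nc_0$ and $c'_n=\rho_\mu^nc'_0$ tend to $\mu$, so they are in $O$ for large $|n|$. As $\gamma$ is disjoint from $c_n$, Step 2 gives $\alpha'\not\subset g(\gamma)$. Therefore
\begin{equation}\label{eq:inO}
\gamma\in D_\mu\ \text{ and }\ g(\gamma)\neq\emptyset\quad\Longrightarrow\quad\gamma\in O.
\end{equation}
The set $\{g\neq\emptyset\}$ is a neighborhood of $\alpha$, so $D_\mu\setminus O$ is finite. By Lemma \ref{l:lift}, Step 4 applies to a small Farey interval on each side of $\mu$. On at least one of these two intervals, $\varphi$ is the restriction of a Farey isomorphism. In particular, $g(\mu)=\varphi(\mu)$ is a curve.

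For all but finitely many $\gamma\in D_\mu$, both $\gamma$ and $K\gamma$ are in $O$. For such a $\gamma$, take a triangle with vertices $\mu,b_n,b_{n+1}$ in the interval just found. If $|n|$ is large, its lift starting with $\gamma$ is in $O$. By Step 2, $\hat\gamma$ and $\widehat{K\gamma}$ lie in $L(g(\mu))$, so they are equal to $\varphi_\mu(\gamma)$ and $\varphi_\mu(K\gamma)$. By \eqref{eq:hol}, they are distinct. Hence $\varphi_\mu$ is constant on no one-sided neighborhood of $\alpha$, on either side. This proves (2).

We can now exchange the roles of $\alpha$ and $\mu$, and conclude that $\varphi$ is constant on no one-sided neighborhood of $\mu$. So $\varphi$ is injective on each of the two small intervals, which proves (1).

Finally, under the hypotheses of (3), the implication \eqref{eq:inO} holds for every curve $\mu\in L(\alpha)$, and all the lifts are in $O$. We apply Step 4 to the whole circle.
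\end{proof}

\section{Regular pants decompositions}\label{s:pants}

In this section $\xi(S')\leq\xi(S)=\xi$, the set $U\subset X(S)$ is open, and $f:U\to X(S')$ is continuous.

\begin{definition}[Regular pants decomposition]
A pants decomposition $P$ of $S$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] the $f(\alpha)$, $\alpha\in P$, are distinct curves, and $f(Q)=\bigcup_{\alpha\in Q}f(\alpha)$ for every $Q\subset P$;
\item[(R2)] for each $\alpha\in P$, the map $\mu\mapsto f((P\setminus\alpha)\cup\mu)$ on $L(P\setminus\alpha)$ is constant on no neighborhood of $\alpha$.
\end{enumerate}
\end{definition}

If $P$ is regular, then $\xi(S')=\xi$ and $f(P)$ is a pants decomposition.

\begin{lemma}\label{l:exist}
Suppose that $f$ collapses no arc in an open set $V\subset U$. Then any curve $\alpha_1$ with $Z_{\alpha_1}\setminus\{\emptyset\}\subset V$ belongs to a regular pants decomposition.
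\end{lemma}

\begin{proof}
Let $Q\in V$ be a multicurve with $|Q|<\xi$ components. The set of $\mu\in X(S\setminus Q)$ with $f(Q\cup\mu)=f(Q)$ is closed. It is a proper subset since no arc in $V$ is collapsed, so it omits a curve. We can thus add curves to $Q$ one at a time, strictly increasing the image at each step, until we reach a pants decomposition. It follows that for every multicurve $Q\in V$, the lamination $f(Q)$ has at most $\xi(S')-(\xi-|Q|)\leq|Q|$ components.

Suppose that $Q_k=\alpha_1\cup\dots\cup\alpha_k$ has been chosen, with $k<\xi$. The space $X(S\setminus Q_k)$ lies in $V$ and contains an arc, so its image is infinite by Lemma \ref{l:top}(1). By the density of curves, it contains a curve $\alpha_{k+1}$ with $f(\alpha_{k+1})\not\subset f(Q_k)$. Let $P=Q_\xi$. By the above count, the $f(\alpha_k)$ are distinct minimal laminations, $\xi(S')=\xi$, and $f(Q)=\bigcup_{\alpha\in Q}f(\alpha)$ for $Q\subset P$. Condition (R2) holds because no arc in $V$ is collapsed.

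It remains to see that each $f(\alpha_k)$ is a curve. As in \cite{Alb}, we use boundary curves. If $f(\alpha_k)$ is not a curve, it fills a proper subsurface, since $f(P)$ has $\xi\geq 2$ components. Let $c$ be a boundary curve of that subsurface. No lamination containing $f(\alpha_k)$ crosses $c$. As $f(P)$ has the largest possible number of components, $c=f(\beta)$ for some $\beta\in P\setminus\alpha_k$. For every $\mu\in L(P\setminus\beta)$, the lamination $f((P\setminus\beta)\cup\mu)\cup c$ contains $f(P)$, so it is equal to $f(P)$. Thus $f$ has finite image on a circle in $V$, a contradiction.
\end{proof}

Let $R$ be a multicurve with $\xi-1$ components. We say that $\alpha\in R$ \emph{borders} $L(R)$ if it is a boundary curve of the complexity-one surface $S\setminus R$. At least one curve of $R$ has this property. With $Q=R\setminus\alpha$, it means that the complexity-two surface $S\setminus Q$ is connected. The identification of $X(S\setminus Q)$ with $X(S_{0,5})$ then gives a Farey tessellation $\FF(R,\alpha)$ of $L(R)$, in which two curves are neighbors if they lie with $\alpha$ on a pentagon of $C(S\setminus Q)$. We keep $\alpha$ in the notation because, when $S\setminus Q=S_{1,2}$, this need not be the usual Farey tessellation of $S\setminus R$.

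\begin{proposition}\label{p:spread}
Let $P=R\cup\beta_0$ be regular, and suppose that $L(R)\subset U$. Then $R\cup\beta$ is regular for every curve $\beta\in L(R)$.
\end{proposition}

\begin{proof}
Let $A$ be the closure in $L(R)$ of the set of curves $\beta$ for which $R\cup\beta$ is regular, and let $\mu\in A$. Since $L(R)$ is connected, it suffices to prove that $R\cup\beta$ is regular for every curve $\beta$ in a neighborhood of $\mu$.

The set $L(f(R))$ is closed in $X(S')$ and $\mu\in U$, so $f(\mu)\in L(f(R))$. By (R2), the map $\varphi(\nu)=f(R\cup\nu)\setminus f(R)$ is constant on no neighborhood of $\mu$. Let $\alpha\in R$ and $Q=R\setminus\alpha$. We claim that for every curve $\beta$ near $\mu$,
\begin{enumerate}
\item[(a)] $f(Q\cup\beta)$ does not contain $f(\alpha)$;
\item[(b)] $\nu\mapsto f(Q\cup\beta\cup\nu)$ is constant on no neighborhood of $\alpha$ in $L(Q\cup\beta)$.
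\end{enumerate}

Suppose first that $\alpha$ borders $L(R)$. By Lemma \ref{l:top}(3), the map
\begin{equation}\label{eq:g}
g:X^+(S\setminus Q)\to X^+(S'\setminus f(Q)),\qquad g(\nu)=f(Q\cup\nu)\setminus f(Q),
\end{equation}
is continuous. For this map, $\varphi_\alpha=\varphi$ and $\mu$ is active for $\alpha$. By Proposition \ref{p:two}(1), the curves $\beta$ near $\mu$ are active, and Proposition \ref{p:two}(2) gives (a) and (b). We also obtain that $\varphi(\beta)$ is a curve and that $\varphi$ is constant on no neighborhood of $\beta$.

Suppose next that $\alpha$ does not border $L(R)$, so that $L(Q\cup\beta)=L(Q\cup\beta_0)$. Choose $\nu_n\to\alpha$ in this circle with $f(Q\cup\beta_0\cup\nu_n)\neq f(P)$. For large $n$, continuity gives $f(\nu_n)\not\subset f(Q\cup\beta_0)$. So $f(\nu_n)$ has a component in the circle $L(f(Q\cup\beta_0))$. By the choice of $\nu_n$ this component is not $f(\alpha)$, and hence it crosses $f(\alpha)$. Therefore $f(Q\cup\beta\cup\nu_n)$ does not contain $f(\alpha)$, which implies both (a) and (b).

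Now let $Q_1\subset R$. We have $f(Q_1\cup\beta)\subset f(R)\cup\varphi(\beta)$, and (a) improves this to $f(Q_1\cup\beta)\subset f(Q_1)\cup\varphi(\beta)$. Taking $Q_1=\emptyset$ and using $\beta\in U$, we get $f(\beta)=\varphi(\beta)$. The inclusion is then an equality for every $Q_1$. This is (R1), and (R2) has been checked above.
\end{proof}

Let $\PP(S)$ be the graph whose vertices are the pants decompositions, two of them being adjacent if they share $\xi-1$ curves. Hatcher \cite{Hat,HLS} proved that the pants complex is connected and simply connected, and each of its $2$-cells is supported in the complement of $\xi-2$ fixed curves. An edge of $\PP(S)$ can be replaced by a sequence of elementary moves in the same circle $L(R)$. Hence $\PP(S)$ is connected, the vertices containing a given curve span a connected subgraph, and $\PP(S)$ becomes simply connected when we fill in the loops along which $\xi-2$ curves stay fixed.

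The \emph{star} of $P$ is the set of all the curves in the circles $L(P\setminus\beta)$, $\beta\in P$.

\begin{definition}[Admissible map]
A map $F$ from a set of curves of $S$ to the curves of $S'$ is \emph{admissible at $P$} if it is defined on the star of $P$, sends $P$ bijectively to a pants decomposition, and has the following property. Whenever $R=P\setminus\beta$ and $\alpha\in R$ borders $L(R)$, the curve $F(\alpha)$ borders $L(F(R))$ and $F$ induces an isomorphism $\FF(R,\alpha)\to\FF(F(R),F(\alpha))$.
\end{definition}

Call a curve $\alpha$ \emph{inner} if $Z_\alpha\setminus\{\emptyset\}\subset U$. The \emph{depth} of a curve is its distance in $C(S)$ to the set of curves that are not inner; it is infinite if this set is empty. The depth of a pants decomposition is the least depth of its curves. It changes by at most one along an edge of $\PP(S)$. By Proposition \ref{p:spread}, the neighbors of a regular pants decomposition of depth at least one are regular.

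\begin{lemma}\label{l:adm}
If $P$ is regular and has depth at least two, then $f$ is admissible at $P$.
\end{lemma}

\begin{proof}
All the pants decompositions within distance two of $P$ are regular. Let $R$ and $\alpha$ be as in the definition, and let $g$ be the map \eqref{eq:g}. As in the proof of Proposition \ref{p:spread}, all the points of $L(R)$ are active for $\alpha$. For $\beta\in L(R)$ and $\gamma\in D_\beta$, the decomposition $Q\cup\beta\cup\gamma$ is regular, so $g(\gamma)\neq\emptyset$. Proposition \ref{p:two} gives the result.
\end{proof}

\begin{lemma}\label{l:unique}
Let $F_1$ and $F_2$ be admissible at every vertex within distance two of $P$. If they agree on the star of $P$, then they agree on the star of every neighbor of $P$.
\end{lemma}

\begin{proof}
Let $P=R\cup\beta$ and let $R\cup\beta'$ be a neighbor. For $\alpha\in R$ and $Q=R\setminus\alpha$, we must show that the maps agree on the curves of $L(Q\cup\beta')$. If $\alpha$ does not border $L(R)$, this circle is $L(Q\cup\beta)$ and there is nothing to prove.

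Otherwise, join $\beta$ to $\beta'$ by a path $(\beta_j)$ in $\FF(R,\alpha)$, and suppose that the maps agree on the curves of $L(Q\cup\beta_j)$. In $C(S\setminus Q)$, each $\gamma'\in D_{\beta_{j+1}}$ is a vertex of a pentagon $\beta_{j+1},\alpha,\beta_j,\gamma,\gamma'$. Its images by $F_1$ and $F_2$ are closed walks of length five, hence pentagons. They share their first four vertices, and therefore also the fifth, as there is no cycle of length four. The two Farey isomorphisms induced on $L(Q\cup\beta_{j+1})$ thus agree at infinitely many points, so they are equal. We conclude by induction on $j$.
\end{proof}

\begin{proposition}\label{p:geom}
A map $F$ which is admissible at every pants decomposition is induced by a homeomorphism $S\to S'$.
\end{proposition}

\begin{proof}
We first show that for a multicurve $Q$ with $\xi-2$ components, $F$ is an isomorphism $C(S\setminus Q)\to C(S'\setminus F(Q))$. It sends edges to edges and is bijective on the link of each vertex. If $S\setminus Q$ is disconnected, its curve complex is a complete bipartite graph and $F$ is injective on each of its two parts. The target then has a cycle of length four, so it is also complete bipartite, and $F$ is an isomorphism.

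If $S\setminus Q$ is connected, so is $S'\setminus F(Q)$, and we identify both complexes with $C(S_{0,5})$. Fix disjoint curves $\alpha,\beta$ and a curve $\gamma\in D_\beta$. Every automorphism of the tessellation of $L(\alpha)$ is induced by an extended mapping class fixing $\alpha$. After composing $F$ with an element of $\Gamma^*(S_{0,5})$, we may therefore assume that it fixes $\alpha$ and all the curves of $L(\alpha)$. After a further power of $\rho_\alpha$, it also fixes $\gamma$. Since $F$ sends pentagons to pentagons, it fixes the successive transports of $\gamma$, and in particular $K\gamma$. It then fixes the three points $\alpha,\gamma,K\gamma$ of $L(\beta)$, hence all the curves of $L(\beta)$. By Lemma \ref{l:unique}, it is the identity.

By admissibility, $F$ induces a covering map $\PP(S)\to\PP(S')$. By what precedes, all the lifts of a loop along which $\xi-2$ curves stay fixed are closed. So this covering is an isomorphism. If $F(\alpha)=F(\beta)$, choose $P\ni\alpha$ and $P'\ni\beta$, and join $F(P)$ to $F(P')$ by a path of decompositions containing $F(\alpha)$. Its lift from $P$ consists of decompositions containing $\alpha$ and ends at $P'$. So $\alpha\in P'$, and $\alpha=\beta$. Thus $F$ is bijective on curves and on pants decompositions, that is, it is an isomorphism $C(S)\to C(S')$.

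For surfaces of complexity at least two other than $S_{1,2}$ and $S_{2,0}$, the curve complex determines the surface \cite[\S2]{Luo}, and all its automorphisms are induced by homeomorphisms \cite{Iva,Kor,Luo}. The proposition follows.
\end{proof}

For the local version of this result, we use the hyperbolicity of $C(S)$ \cite{MM} and Klarreich's theorem \cite[Theorems 1.2--1.4]{Kla}. The boundary of $C(S)$ is the set of filling laminations, and a sequence of curves converges to the boundary point $\lambda$ if and only if all its projective accumulation points have support $\lambda$.

We say that two maps \emph{agree near} $w\in\MF(S)$ if they take the same values on the filling laminations represented in some neighborhood of $w$.

\begin{proposition}\label{p:fill}
Suppose that $f$ collapses no arc in $U$, and let $w\in\pi^{-1}(U)$ be filling. Then $f$ agrees near $w$ with a geometric map.
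\end{proposition}

\begin{proof}
Let $\lambda=\pi(w)$, and let $(c_k)$ be a sequence of curves converging to the boundary point $\lambda$. If $y_k$ is a nonzero element of $Z_{c_k}$, the projective accumulation points of $(y_k)$ do not cross $\lambda$, so they have support $\lambda$. As $U$ is open, $c_k$ is inner for large $k$. The same holds for any sequence at bounded distance from $(c_k)$, so the depth of $c_k$ tends to infinity. By hyperbolicity, geodesics whose two endpoints converge to $\lambda$ converge uniformly to $\lambda$. Hence $w$ has an open neighborhood $O\subset\pi^{-1}(U)$ such that any two curves represented in $O$ are joined by a path of curves of depth at least five.

If a curve has depth at least two, all the pants decompositions containing it have depth at least one. One of them is regular by Lemma \ref{l:exist}, so all of them are. By Lemma \ref{l:adm}, $f$ is admissible at every decomposition of depth at least two.

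Choose curves $c_k$ converging projectively to $w$, and decompositions $P_k\ni c_k$. Passing to a subsequence, we have $P_k=v_kP_0$ with $v_k\in\Gamma^*(S)$. Up to composition with $\Gamma^*(S')$, the maps admissible at $P_0$ have only finitely many restrictions to the star of $P_0$. Indeed, there are finitely many orbits of ordered pants decompositions of $S'$. Once $F|_{P_0}$ is fixed, the possible Farey isomorphisms on $L(P_0\setminus\beta)$ form finitely many orbits under $T_{F(\beta)}$, and this twist acts trivially on the other $\xi-1$ circles.

After a further extraction, there are thus $u_k\in\Gamma^*(S')$ such that the maps $u_kfv_k$ all agree on the star of $P_0$. They are admissible on balls about $P_0$ whose radii tend to infinity. By Lemma \ref{l:unique}, they stabilize on each ball, and define in the limit a map which is admissible everywhere. This map is geometric by Proposition \ref{p:geom}. So $f$ coincides on the star of $P_k$ with a geometric map.

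Fix $k$ such that $c_k$ is represented in $O$, and call this geometric map $h$. The decomposition $P_k$ can be joined to one containing any given curve represented in $O$, through decompositions of depth at least four. By Lemma \ref{l:unique}, $f=h$ on the curves represented in $O$. By Lemma \ref{l:top}(2), $f(\nu)$ does not cross $h(\nu)$ for $\nu\in\pi(O)$, and so $f(\nu)=h(\nu)$ if $\nu$ is filling.
\end{proof}

\section{Walls in $\MF$}\label{s:walls}

In this section $\xi(S')\leq\xi(S)$, and $f:U\to X(S')$ is continuous and collapses no arc. We work in the manifold $\MF(S)$, of dimension $d=2\xi$, and we set $\widetilde U=\pi^{-1}(U)$. Let $\Omega\subset\widetilde U$ be the open set of points $w$ near which $f$ agrees with a geometric map $h_w$. By Lemma \ref{l:top}(4), $h_w$ is unique and is a locally constant function of $w$. By Proposition \ref{p:fill}, $\Omega$ contains all the filling points of $\widetilde U$. This has two consequences: $\widetilde U\setminus\Omega$ is covered by the sets $Z_\alpha$, and
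\begin{equation}\label{eq:const}
\text{if $O\subset\widetilde U$ is open and $h_w$ is constant on $O\cap\Omega$, then $O\subset\Omega$.}
\end{equation}

\begin{lemma}\label{l:jump}
Suppose that in a neighborhood of a point $y\in W_\alpha\cap\widetilde U$, the two sides $N_\alpha^\pm$ of $W_\alpha$ lie in $\Omega$, with $h_w=h_\pm$. Then $h_-^{-1}h_+\in G_\alpha$.
\end{lemma}

\begin{proof}
We may assume that $h_-$ is the identity. By Lemma \ref{l:top}(2), for $\nu$ represented in $W_\alpha$ near $y$, the lamination $f(\nu)$ crosses neither $\nu$ nor $h_+(\nu)$.

Let $Y$ be a component of $S\setminus\alpha$ of positive complexity. We can choose a multicurve $Q\supset\alpha$ with $S\setminus Q=Y$, and a nonempty open set $D\subset\MF(Y)$, such that $Q\cup\mu$ is represented near $y$ for all $\mu\in\pi(D)$. The set $\pi(D)$ contains an arc: take a weighted pants decomposition of $Y$ in $D$ and move one of its curves in its circle. As $f$ collapses no arc, Lemma \ref{l:top}(1) lets us shrink $D$ so that $f(Q\cup\mu)\not\subset Q$ for all $\mu\in\pi(D)$.

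If such a $\mu$ fills $Y$, any lamination not crossing $Q\cup\mu$ is contained in it. Hence $\mu\subset f(Q\cup\mu)\subset h_+(Q\cup\mu)$, and so $h_+(\mu)=\mu$. Thus $h_+$ preserves $Y$, and by Lemma \ref{l:top}(4) it fixes all the curves of $Y$.
\end{proof}

We call $h_-^{-1}h_+$ the \emph{jump} at $y$.

The positive transverse measures on a complete train track form an open convex cone $V$ in a vector space of dimension $d$, and $V$ is an open subset of $\MF(S)$. We call $V$ a \emph{chart}. The charts cover $\MF(S)\setminus\{0\}$, because the mapping class group acts minimally on projective classes. The vector space carries Thurston's symplectic form $\omega$. This form is nondegenerate, and up to a constant it is the homological intersection number in the orientation cover of a neighborhood of the track \cite[\S3.2]{PH}. If $\alpha$ is a leaf of $w\in V$, then $\alpha$ is carried by the track and $\omega(\alpha,w)=0$. Hence $Z_\alpha\cap V$, when it is nonempty, lies in the hyperplane $H_\alpha=\{\omega(\alpha,\cdot)=0\}$, and distinct curves give distinct hyperplanes. By invariance of domain, the interior of $Z_\alpha\cap V$ in $H_\alpha$ is $W_\alpha\cap V$.

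The next lemma says that a wall with a nontrivial jump cannot stop.

\begin{lemma}\label{l:convex}
Let $O\subset\widetilde U$ be an open convex subset of a chart, and suppose that $O\setminus\Omega\subset\bigcup_{\alpha\in E}Z_\alpha$ for a finite set $E$ of curves. Then $O\setminus\Omega$ is a union of hyperplane sections $H_\alpha\cap O$, with $\alpha\in E$. Each of these sections is contained in $W_\alpha$, and the jump is the same at all its points that lie on no other $H_\beta$, $\beta\in E$.
\end{lemma}

\begin{proof}
We may assume that each $Z_\alpha$, $\alpha\in E$, meets $O$. Fix $\alpha\in E$. Call a point of $H_\alpha\cap O$ \emph{simple} if it lies on no other $H_\beta$, $\beta\in E$. The simple points are dense in $H_\alpha\cap O$.

A point of $\partial Z_\alpha$ has arbitrarily small neighborhoods in which the complement of $Z_\alpha$ is connected. If such a point is in $O$ and lies in no other $Z_\beta$, $\beta\in E$, it is therefore in $\Omega$, by \eqref{eq:const}. So every simple point $y$ is in $W_\alpha$ or in $\Omega$. We let $j(y)\in G_\alpha$ be the jump in the first case and the identity in the second. These definitions are compatible, and $j(y)=1$ exactly when $y\in\Omega$.

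Let $\Sigma$ be the union of the closed sets
\[\partial Z_\alpha\cap Z_\beta,\qquad Z_\alpha\cap\partial Z_\beta,\qquad Z_\alpha\cap Z_\beta\cap Z_\gamma,\]
where $\beta,\gamma\in E$ and the curves in each intersection are distinct. We have $\dim\Sigma\leq d-3$. Indeed, the laminations filling each component of $S\setminus\alpha$ cross $\beta$, so $\partial Z_\alpha\cap Z_\beta$ is nowhere dense in $\partial Z_\alpha\cong\mathbb{R}^{d-2}$. The second set is treated in the same way. The third one has dimension $d-3$ if the three curves are disjoint, and otherwise it lies in a set of the first kind for two of these curves.

Every point $y\in(H_\alpha\cap O)\setminus\Sigma$ has a neighborhood on whose simple points $j$ is constant. This is clear from the above if $y\notin Z_\alpha$, or if $y$ lies in no other $Z_\beta$. In the remaining case, $y\in W_\alpha\cap W_\beta$ for a single $\beta\in E\setminus\{\alpha\}$, which is disjoint from $\alpha$, and the two walls cut a neighborhood of $y$ into four quadrants contained in $\Omega$. Let $a,a'\in G_\alpha$ be the jumps on the two halves of $W_\alpha$, and $b,b'\in G_\beta$ those on the two halves of $W_\beta$. Going from one quadrant to the opposite one in the two possible ways gives $ab'=ba'$, whence $a=a'$.

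A closed set of dimension at most $d-3$ does not disconnect a connected manifold of dimension $d-1$ \cite[Chapter IV]{HW}. So $j$ is constant. If $j\neq1$, all the simple points are in the relatively closed set $(Z_\alpha\cap O)\setminus\Omega$, which thus contains $H_\alpha\cap O$. It follows that $H_\alpha\cap O\subset W_\alpha$.

Finally, remove from $O$ the hyperplanes for which $j\neq1$. In each remaining component, a generic path meets the other hyperplanes only at simple points, which are in $\Omega$. So $h_w$ is constant there, and the component lies in $\Omega$ by \eqref{eq:const}.
\end{proof}

\begin{lemma}\label{l:limit}
Let $(\alpha_k)$ be a sequence of distinct curves, and let $A\subset\MF(S)$ be a set each of whose points is the limit of a sequence $w_k\in Z_{\alpha_k}$. If $A$ contains a nonzero point which is not filling, then $\dim A\leq d-2$.
\end{lemma}

\begin{proof}
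We may assume that $\alpha_k$ converges in the Hausdorff topology to a geodesic lamination $\Lambda$. No point of $A$ crosses $\Lambda$. We find a curve $c$ and a component $Y$ of $S\setminus c$ of positive complexity such that $A\subset Z_c$ and such that all the laminations filling $Y$, except at most one, cross $\Lambda$. The closure of $A$ is then nowhere dense in the $(d-1)$-manifold with boundary $Z_c$, which proves the lemma.

Suppose that $\Lambda$ has a minimal sublamination $\Lambda_0$ which is not a curve. By the hypothesis on $A$, it does not fill $S$. We take for $c$ a boundary curve of the subsurface filled by $\Lambda_0$, and for $Y$ the component containing $\Lambda_0$.

Otherwise, all the minimal sublaminations of $\Lambda$ are curves. Let $c$ be one of them. For large $k$, the curve $\alpha_k\neq c$ enters the collar of $c$, so it goes across this collar. Hence $\Lambda$ has leaves on both sides of $c$, and in particular it has a leaf in a component $Y$ of positive complexity. This leaf crosses every lamination $\mu$ filling $Y$. Otherwise it would be a leaf of $\mu$, or it would run into a spike of a complementary region of $\mu$, and $\Lambda$ would contain $\mu$.
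\end{proof}

\begin{proposition}\label{p:model}
Near every point $w\in\widetilde U$, the map $f$ agrees with a model map at $\pi(w)$.
\end{proposition}

\begin{proof}
Let $B\subset\widetilde U$ be the set of points having no neighborhood in which the complement of $\Omega$ is covered by finitely many sets $Z_\alpha$. We first show that $B$ is empty.

The set $B$ is closed in $\widetilde U$ and is covered by the countably many closed sets $Z_\alpha$. If it is nonempty, Baire's theorem gives a point $x\in B$, a Euclidean ball $O\subset\widetilde U$ centered at $x$ in a chart, and a curve $\alpha_0$, such that $B\cap O\subset Z_{\alpha_0}$. In particular, $x$ is not filling. The hyperplane $H_{\alpha_0}$ cuts $O$ into two open half-balls $O_1,O_2$, which are disjoint from $B$. We exhaust $O_i$ by relatively compact open convex sets and apply Lemma \ref{l:convex} to them. This shows that $O_i\setminus\Omega$ is a union of entire sections $H_\alpha\cap O_i$, each contained in the corresponding wall $W_\alpha$.

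Suppose that every neighborhood of $x$ meets infinitely many of these sections. Then there are distinct curves $\alpha_k$ and points $x_k\to x$ on their sections. If $r$ is the radius of $O$, then for large $k$ the section of $\alpha_k$ contains a half-disc of dimension $d-1$ and radius $r/2$ centered at $x_k$. A subsequence of these half-discs converges to a half-disc of dimension $d-1$ centered at $x$. This contradicts Lemma \ref{l:limit}.

After shrinking $O$, we thus have $O\setminus\Omega\subset H_{\alpha_0}\cup\bigcup_{\alpha\in E}Z_\alpha$ for a finite set $E$ containing $\alpha_0$. Let $y\in O$ lie in no $Z_\alpha$, $\alpha\in E$. Then $y\notin B$, and Lemma \ref{l:convex} applies to a small ball about $y$. In that ball, the complement of $\Omega$ is contained in $H_{\alpha_0}$ and is disjoint from $W_{\alpha_0}$. Since distinct curves have distinct hyperplanes, it is empty. Hence $O\setminus\Omega\subset\bigcup_{\alpha\in E}Z_\alpha$, contradicting $x\in B$.

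Now let $w\in\widetilde U$, with closed leaves $\alpha_1,\dots,\alpha_k$. As $B$ is empty, Lemma \ref{l:convex} applies to a small ball about $w$. If the ball is small enough, the sections that form the complement of $\Omega$ all pass through $w$. Being contained in their walls, they correspond to some of the $\alpha_i$. Let $\rho_{\alpha_i}^{n_i}$ be the jump across $W_{\alpha_i}$, with $n_i=0$ if that wall does not occur. Let $h$ be the geometric map on the orthant lying in all the $N^-_{\alpha_i}$. Crossing the walls one at a time, we see that $f$ agrees near $w$ with the map \eqref{eq:model}.
\end{proof}

\section{Proof of Theorems \ref{th:global} and \ref{th:local}}

We begin with Theorem \ref{th:global}. Suppose that $f$ collapses no arc in a nonempty open set $V$. Take curves $c_k$ converging projectively to a filling lamination $\lambda\in V$. Any projective limit of nonzero elements of $Z_{c_k}$ has support $\lambda$, so $Z_{c_k}\setminus\{\emptyset\}\subset V$ for large $k$. By Lemma \ref{l:exist}, there is a regular pants decomposition.

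Here $U=X(S)$, so all depths are infinite. By Proposition \ref{p:spread} and the connectedness of $\PP(S)$, every pants decomposition is regular. By Lemma \ref{l:adm} and Proposition \ref{p:geom}, $f$ coincides on curves with a geometric map $h$. Lemma \ref{l:incl} gives $f(\nu)\subset h(\nu)$ for every $\nu\in X(S)$. If $\nu$ is minimal, this is an equality, since $f(\nu)\neq\emptyset$. In general, $f(\nu)$ contains the images of the components of $\nu$, whose union is $h(\nu)$. So $f=h$. The two cases of the theorem exclude each other because geometric maps are injective. This proves Theorem \ref{th:global}.

\medskip

We turn to Theorem \ref{th:local}. Statement (3) is Lemma \ref{l:model}.

For Statement (1), choose $w\in\pi^{-1}(\lambda)$. Let $M$ be the model map at $\lambda$ given by Proposition \ref{p:model}, and let $N$ be its domain. Let $A\subset\pi^{-1}(U\cap N)$ be the open set of points near which $f$ and $M$ agree. We claim that $A$ is saturated. The fibres of $\pi$ are convex sets of measures, hence connected. So it suffices to show that if $y\in\pi^{-1}(U\cap N)$ is a limit of points $y'\in A$ with the same support $\nu$ as $y$, then $y\in A$.

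The walls of the closed leaves of $\nu$ cut a small neighborhood of $y$ into orthants. On each orthant, $M$ is given by a geometric map. By Proposition \ref{p:model}, the same is true of $f$ on the filling laminations of that orthant. A point $y'$ close to $y$ lies on all these walls, so it is in the closure of every orthant. By Lemma \ref{l:top}(4), the two geometric maps are equal for each orthant. Thus $y\in A$, as claimed.

The set $\pi(A)$ is therefore an open neighborhood of $\lambda$, in which $f$ and $M$ coincide on the dense set of filling laminations. For $\nu\in\pi(A)$, the map $M$ is given by a single geometric map on the laminations close to $\nu$ that contain the closed leaves of $\nu$. Lemma \ref{l:incl} gives $f(\nu)\subset M(\nu)$, which is Statement (1).

For Statement (2), note that Statement (1) gives $\xi(S')=\xi(S)$, so that it also applies to $f^{-1}$. A model map preserves the number of components of a lamination. Hence neither $f$ nor $f^{-1}$ increases this number, and the inclusion $f(\nu)\subset M(\nu)$ is an equality. This proves Theorem \ref{th:local}.

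Corollary \ref{cor} follows from Statements (2) and (3), after exchanging $S$ and $S'$ if necessary.

\begin{thebibliography}{99}

\bibitem{Alb} V. Alberge, On a stratification of the space of (projective) measured laminations, arXiv:1910.14143.

\bibitem{AL} J. Aramayona and C. J. Leininger, Finite rigid sets in curve complexes, J. Topol. Anal. 5 (2013), 183--203.

\bibitem{CPP} C. Charitos, I. Papadoperakis and A. Papadopoulos, On the homeomorphisms of the space of geodesic laminations on a hyperbolic surface, Proc. Amer. Math. Soc. 142 (2014), 2179--2191.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem{Hat} A. Hatcher, Pants decompositions of surfaces, arXiv:math/9906084.

\bibitem{HLS} A. Hatcher, P. Lochak and L. Schneps, On the Teichm\"uller tower of mapping class groups, J. Reine Angew. Math. 521 (2000), 1--24.

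\bibitem{Her} J. Hern\'andez Hern\'andez, Edge-preserving maps of curve graphs, Topology Appl. 246 (2018), 83--105.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{Iva} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, Internat. Math. Res. Notices 1997, no. 14, 651--666.

\bibitem{Kla} E. Klarreich, The boundary at infinity of the curve complex and the relative Teichm\"uller space, Groups Geom. Dyn. 16 (2022), 705--723; arXiv:1803.10339.

\bibitem{Kor} M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, Topology Appl. 95 (1999), 85--111.

\bibitem{Luo} F. Luo, Automorphisms of the complex of curves, Topology 39 (2000), 283--298.

\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

\bibitem{Min} Y. Minsky, Extremal length estimates and product regions in Teichm\"uller space, Duke Math. J. 83 (1996), 249--286.

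\bibitem{Ohs} K. Ohshika, A note on the rigidity of unmeasured lamination spaces, Proc. Amer. Math. Soc. 141 (2013), 4385--4389.

\bibitem{Pap} A. Papadopoulos, A rigidity theorem for the mapping class group action on the space of unmeasured foliations on a surface, Proc. Amer. Math. Soc. 136 (2008), 4453--4460.

\bibitem{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem{Sha} K. J. Shackleton, Combinatorial rigidity in curve complexes and mapping class groups, Pacific J. Math. 230 (2007), 217--232.

\end{thebibliography}

\end{document}
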